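\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}[section]

\newcommand{\out}{\mathsf{out}}
\newcommand{\gh}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mf}{\mathsf{MF}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{Simpler Cut-Equivalent Trees in Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cut-equivalent (Gomory--Hu) tree of an undirected graph stores a minimum cut for every pair of vertices. Zhang [ICALP 2022] proved that, for a simple graph on $n$ vertices, such a tree can be built in $\tO(n^2)$ time if max-flow has a near-linear time algorithm, and in $\tO(n^{17/8})$ time unconditionally. That proof uses expander decomposition. Later proofs, which also cover weighted graphs, use guide trees.

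We give a short proof that uses neither tool, and that needs no single-source min-cut routine and no balanced recursion. For each scale $d$, the required cuts of value in $[d,2d)$ are either isolating cuts or are found by the original Gomory--Hu algorithm on $\tO(n/d)$ random terminals. With max-flow algorithms that were available in 2021, the same proof gives $\tO(n^2)$ time unconditionally.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $n$ vertices and $m$ edges. A weighted tree on $V$ is \emph{cut-equivalent} to $G$ if, for all distinct $s,t\in V$, deleting a lightest edge of the tree path from $s$ to $t$ divides $V$ into a minimum $(s,t)$-cut of $G$, whose value is the weight of that edge. Gomory and Hu~\cite{GH61} constructed such a tree with $n-1$ max-flow computations, and Gusfield~\cite{Gus90} showed that all of them can be done in $G$ itself.

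For simple graphs, the bound\footnote{The notation $\tO$ suppresses factors polylogarithmic in $n$. ``With high probability'' means with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance.} $\tO(mn)$ of~\cite{BHKP07} is cubic in the dense case. Abboud, Krauthgamer and Trabelsi~\cite{AKT21a} lowered the exponent to $2.5$. Three papers then brought it close to $2$, all by expander decomposition: \cite{AKT21b} and~\cite{LPS21} obtained $n^{2+o(1)}$ time, and Zhang~\cite{Zha22} obtained $\tO(n^2)$ time assuming near-linear max-flow and $\tO(n^{17/8})$ time without that assumption.

\subsection{Our results}

We write $\mf(m_0,n_0)$ for the time needed to find a max-flow in an unweighted undirected multigraph that has $m_0$ edges and $n_0$ vertices. The assumption made in~\cite{Zha22} is the following.

\begin{hypothesis}\label{hypo}
$\mf(m_0,n_0)=\tO(m_0+n_0)$.
\end{hypothesis}

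We give a new proof of both parts of the main theorem of~\cite{Zha22}. In the second part we get the exponent $2$ in place of $17/8$.

\begin{theorem}\label{main}
There is a randomized algorithm that, given a simple graph on $n$ vertices, outputs a cut-equivalent tree with high probability. With high probability its running time is
\begin{enumerate}
\item[(1)] $\tO(n^2)$ with any max-flow algorithm that satisfies Hypothesis~\ref{hypo};
\item[(2)] $\tO(n^2)$, and in particular $\tO(n^{17/8})$, unconditionally, with the max-flow algorithms of~\cite{BLL21} and~\cite{KL15}.
\end{enumerate}
\end{theorem}

Besides max-flow, we quote two classical graph algorithms: the Gomory--Hu algorithm for a set of terminals, and Nagamochi--Ibaraki sparsification. Everything else, including the isolating cuts lemma, is proved here.

\begin{center}
\small
\begin{tabular}{|c|c|p{7.6cm}|}\hline
reference & unconditional runtime & main tools besides max-flow and isolating cuts\\\hline
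\cite{AKT21b,LPS21} & $n^{2+o(1)}$ & expander decomposition, single-source min-cuts, recursion on random pivots\\\hline
\cite{Zha22} & $\tO(n^{17/8})$ & boundary-linked expander decomposition, partial trees by tree packing, recursion on random pivots\\\hline
\cite{AKL22,Zha21} & $\tO(n^2)$ & guide trees by Steiner tree packing, single-source min-cuts, recursion on random pivots\\\hline
\cite{PY26} & $m^{1+o(1)}$ & guide trees by line embedding and multiplicative weights, single-source min-cuts, balanced pivots\\\hline
this paper & $\tO(n^2)$ & sparsification, star contraction\\\hline
\end{tabular}
\end{center}

\noindent\textbf{Comparison with other works.}
Our contribution is the proof; the time bound is known. It was obtained for all weighted graphs in~\cite{AKL22,Zha21} and improved to $m^{1+o(1)}$ in~\cite{ALPS23,AKL25}. Probst Gutenberg and Yuan~\cite{PY26} recently gave a deterministic reduction to polylogarithmically many max-flows. Those results are more general than ours, which depends on the absence of parallel edges. The preprints~\cite{PKYY25,PY25} also announce simple reductions to max-flow, the second one through expander decomposition. We could not consult their full texts and make no detailed comparison with them; the later paper~\cite{PY26} presents its own reduction as the first near-optimal one.

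\subsection{Technical overview}

We refine a partition tree in phases $d=1,2,4,\ldots$. When phase $d$ begins, two vertices in the same tree node cannot be separated by fewer than $d$ edges. The phase separates those pairs that have a cut of value below $2d$. It first makes one list of $\tO(n)$ cuts that contains a minimum cut for each such pair, and then applies the listed cuts to the tree, cheapest first. A split costs $O(n)$ time, so the splits need not be balanced. To see how the list is made, take a minimum $(s,t)$-cut $S$, where $s$ and $t$ lie in a node $N$.

\paragraph*{The first case.} One side of $S$ contains only one vertex of $N$. Then a minimum cut isolating that vertex from the rest of $N$ is as good as $S$.

\paragraph*{The second case.} Each side of $S$ contains at least two vertices of $N$. Then every vertex of degree at least $d$, including $s$ and $t$, has at least $d/2$ neighbors on its own side (Lemma~\ref{friendly}). We sample $\tO(n/d)$ centers and tie each such vertex to a random neighboring center. With constant probability no tie crosses $S$, and then it suffices to separate the center of $s$ from the center of $t$. The Gomory--Hu algorithm does this for all pairs of centers, and hence for all nodes at once, with $\tO(n/d)$ max-flows. After sparsification each flow instance has $O(nd)$ edges, for a total of $\tO(n^2)$.

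\paragraph*{Origin of the ideas.}
Doubling the threshold and spending about $n/d$ flows on a sparsifier with $O(nd)$ edges is the accounting of~\cite{LPS21}; see also~\cite{AKT21b}. The two cases are a version of the distinction between unfriendly and friendly cuts in~\cite{AKT22}, where isolating cuts handle the former and expander decomposition handles the latter. Tying vertices to random centers is the star contraction of~\cite{AEG22}, which builds on~\cite{GNT20}, and our probability estimate follows theirs. The closest earlier work is by Kenneth-Mordoch and Krauthgamer~\cite{KK25}, who use star contraction of high-degree vertices to build cut-equivalent trees with few cut queries. They apply it to unfriendly cuts, and they keep both expander decomposition and the reduction to single-source min-cuts. What we add is the use of star contraction to reduce the number of \emph{terminals} for the friendly cuts of each scale, which makes both of those steps unnecessary.

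\section{Preliminaries}

From now on $G=(V,E)$ is simple and $n\ge2$. We name a cut by either of its sides. For a vertex set $S$ of a multigraph $H$, its \emph{value} $\out_H(S)$ is the number of edges with exactly one end in $S$. We omit the subscript when the graph is $G$, and write $\lambda(s,t)$ for the minimum value of an $(s,t)$-cut in $G$. Note that $\lambda(s,t)\le\deg(s)<n$. Cut values are submodular:
\begin{equation}\label{submod}
\out_H(X\cap Y)+\out_H(X\cup Y)\le\out_H(X)+\out_H(Y).
\end{equation}
Contraction deletes loops and keeps parallel edges. A cut is stored as a bit vector together with its value.

\subsection{Cut-equivalent trees}

\paragraph*{Partition trees.} A \emph{partition tree} $\gh$ is a tree whose nodes are the parts of a partition of $V$. Deleting an edge $e$ of $\gh$ defines a cut of $G$, and the weight $w(e)$ is the value of this cut. We call $\gh$ \emph{valid} if
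\[
w(e)=\lambda(a,b)\qquad\text{for every tree edge }e=\{N,N'\}\text{ and all }a\in N,\ b\in N'.
\]

\begin{lemma}\label{final}
A valid partition tree whose nodes are singletons is cut-equivalent to $G$.
\end{lemma}
\begin{proof}
Each edge on the tree path from $s$ to $t$ defines an $(s,t)$-cut, so its weight is at least $\lambda(s,t)$. A minimum $(s,t)$-cut of $G$ separates some consecutive vertices $a,b$ of the path, and the edge between them has weight $\lambda(a,b)\le\lambda(s,t)$.
\end{proof}

\paragraph*{Uncrossing.} The \emph{branches} of a node $N$ are the components of $\gh-N$, viewed as subsets of $V$. In each branch $B$, fix any vertex $r_B$ of the node adjacent to $N$. For $S\subseteq V$ let
\[
S^N=(S\cap N)\ \cup\bigcup_{B:\ r_B\in S}B.
\]
The next lemma is the uncrossing argument of~\cite{GH61,Gus90}.

\begin{lemma}\label{uncross}
If $\gh$ is valid, then $\out(S^N)\le\out(S)$.
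\end{lemma}
\begin{proof}
We change $S$ on one branch $B$ at a time. Suppose $r_B\in S$, and take any $a\in N$. The set $S\cap B$ separates $r_B$ from $a$, so $\out(S\cap B)\ge\lambda(r_B,a)=\out(B)$. By~\eqref{submod}, $\out(S\cup B)\le\out(S)$. If $r_B\notin S$, the same argument for $V\setminus S$ gives $\out(S\setminus B)\le\out(S)$.
\end{proof}

\paragraph*{The Gomory--Hu algorithm on terminals.} Running the classical algorithm with all source--sink pairs taken from a set of terminals gives the following.

\begin{lemma}[\cite{GH61,GH86}]\label{terminals}
Let $H$ be a multigraph with $n_0$ vertices, $m_0$ edges and $k\ge2$ terminals. With $k-1$ max-flows and $O(k(m_0+n_0))$ further time, one can list $k-1$ cuts of $H$ that include a minimum cut for every pair of terminals. Each flow is computed in a contraction of $H$, between two terminals that are not merged with any other vertex.
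\end{lemma}

\subsection{Sparsification}

\begin{lemma}[\cite{NI92}]\label{sparse}
Given an integer $k\ge1$, one can compute in $O(m+n)$ time a spanning subgraph $H$ of $G$ with at most $kn$ edges such that $\min\{\out_H(S),k\}=\min\{\out(S),k\}$ for every $S\subseteq V$.
\end{lemma}

\subsection{Isolating cuts}

Let $s$ lie in a node $N$ with $|N|\ge2$. An \emph{isolating cut} for $s$ is a set $I_s\subseteq V$ of minimum value subject to $I_s\cap N=\{s\}$. The next lemma combines the isolating cuts lemma~\cite{LP20,AKT21a} with the usual bound on the size of auxiliary graphs (see~\cite{AKT20}).

\begin{lemma}\label{isolate}
Given a valid partition tree, one can compute isolating cuts for all vertices in non-singleton nodes in $\tO(n^2)$ time, plus max-flows in unweighted multigraphs that have $O(n^2\log n)$ edges and $O(n\log n)$ vertices in total.
\end{lemma}
\begin{proof}
Let $G_N$ be $G$ with each branch of $N$ contracted to a vertex. By Lemma~\ref{uncross}, it suffices to minimize over the cuts of $G_N$. The graphs $G_N$ have $\sum_N(|N|+\deg_\gh(N))<3n$ vertices in total. An edge $xy$ of $G$ occurs in $G_N$ exactly when $N$ lies on the tree path between the nodes of $x$ and $y$. The edges of that path are those whose cuts $xy$ crosses. Hence the graphs $G_N$ have $m+\sum_e w(e)<2n^2$ edges in total, and walking along these paths builds them in $O(n^2)$ time.

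Fix $N$ and number its vertices $0,\ldots,|N|-1$ in binary. For each of the $\lceil\log_2|N|\rceil$ bit positions, compute a minimum cut of $G_N$ between the vertices of $N$ with bit $0$ and those with bit $1$. This is one max-flow after contracting the two groups. For $s\in N$, let $U_s$ be the intersection of the sides that contain $s$. The sets $U_s$ are pairwise disjoint, and $U_s\cap N=\{s\}$.

Let $I$ be an isolating cut for $s$ in $G_N$, and let $X$ be one of these sides containing $s$. Since $(I\cup X)\cap N=X\cap N$, the value of $I\cup X$ is at least that of $X$. By~\eqref{submod}, $I\cap X$ is again an isolating cut for $s$. Doing this for every bit shows that some isolating cut lies inside $U_s$. We find one by a max-flow from $s$ to the contracted complement of $U_s$. Each edge of $G_N$ occurs in at most two of these last instances, and they have at most $2|V(G_N)|$ vertices together. Expanding a cut to a subset of $V$ takes $O(n)$ time.
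\end{proof}

\section{Quadratic time under Hypothesis~\ref{hypo}}

\subsection{The main algorithm}

A set $N\subseteq V$ is \emph{$d$-connected} if $\lambda(a,b)\ge d$ for all distinct $a,b\in N$. The algorithm has one phase for each power of two $d<n$, and it keeps the following invariant.
\begin{equation}\tag{$\ast$}\label{inv}
\text{At the start of phase $d$, the tree $\gh$ is valid and all its nodes are $d$-connected.}
\end{equation}

\paragraph*{Preparation.} The initial nodes are the connected components of $G$, joined into an arbitrary tree by edges of weight $0$. This satisfies~\eqref{inv} for $d=1$.

\paragraph*{Iteration.} A phase collects a list $\cL$ of cuts from Lemma~\ref{isolate} and from the procedure \textsf{StarCuts} of the next subsection, and splits nodes by these cuts. We say that $S$ \emph{divides} $N$ if both $N\cap S$ and $N\setminus S$ are nonempty. To \emph{split} $N$ by $S$, replace it by the two nodes $N\cap S$ and $N\setminus S$, joined by a new edge. Attach each branch $B$, by its old tree edge, to $N\cap S$ if $r_B\in S$ and to $N\setminus S$ otherwise. The new edge then defines the cut $S^N$. We record $\out(S)$ as its weight, which Lemma~\ref{refine} justifies.

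\begin{algorithm}[ht]
\caption{\textsf{CutTree}$(G)$}
initialize $\gh$ with the connected components of $G$\;
\For{$d=1,2,4,\ldots$ with $d<n$}{
  $\cL\leftarrow$ the isolating cuts of Lemma~\ref{isolate} that have value less than $2d$\;
  add to $\cL$ the outputs of $\Theta(\log n)$ independent runs of \textsf{StarCuts}$(G,d)$\;
  \For{$S\in\cL$ in nondecreasing order of value}{
    split by $S$, one at a time, all nodes of $\gh$ that $S$ divides\;
  }
}
\Return $\gh$\;
\end{algorithm}

\subsection{Finding friendly cuts with random stars}

In phase $d$, a vertex is \emph{heavy} if its degree in $G$ is at least $d$. A cut of $G$ is \emph{friendly} if every heavy vertex has at least $d/2$ neighbors on its own side. To \emph{tie} two vertices is to add $2d$ parallel edges between them, so that no cut of value less than $2d$ separates them. The procedure \textsf{StarCuts}$(G,d)$ does not depend on $\gh$. It has four steps.

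\begin{enumerate}
\item Form a set $R$ of \emph{centers} by sampling each vertex independently with probability $q=\min\{1,(100\ln n)/d\}$.
\item Each heavy vertex $v$ independently picks a uniformly random center $c(v)$ among its neighbors in $G$, if there is one.
\item Let $H$ be the subgraph from Lemma~\ref{sparse} with $k=2d$. Build $H^*$ from $H$ by tying each $v$ that made a pick to $c(v)$, and tying each center $c$ to a new vertex $c^*$.
\item If $|R|\ge2$, apply Lemma~\ref{terminals} to $H^*$ with the terminals $\{c^*:c\in R\}$. For each listed cut $X$ with $\out_{H^*}(X)<2d$, output $X\cap V$.
\end{enumerate}

Such a cut $X$ separates no tied pair, so Lemma~\ref{sparse} gives
\begin{equation}\label{value}
\out_{H^*}(X)=\out_H(X\cap V)=\out(X\cap V).
\end{equation}
Thus every output cut comes with its true value in $G$. The only purpose of the vertices $c^*$ is to keep all flow values at most $2d$, which is used in Section~\ref{uncond}.

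\subsection{Proof of correctness}

We first show that the minimum cuts not covered by isolating cuts are friendly.

\begin{lemma}\label{friendly}
Let $N$ be $d$-connected, let $s,t\in N$, and let $S$ be a minimum $(s,t)$-cut with at least two vertices of $N$ on each side. Then $S$ is friendly.
\end{lemma}
\begin{proof}
Let a heavy vertex $v$ have $x$ neighbors on its own side and $y$ on the other side. Moving $v$ across gives a cut of value $\out(S)+x-y$.

If $v\notin\{s,t\}$, this is still an $(s,t)$-cut. So $x\ge y$, and $2x\ge x+y\ge d$.

If $v\in\{s,t\}$, the new cut still divides $N$, so $\out(S)+x-y\ge d$. Also $x+y=\deg(v)\ge\lambda(s,t)=\out(S)$. Adding the two inequalities gives $2x\ge d$.
\end{proof}

\begin{lemma}\label{star}
Suppose that $d\le\lambda(s,t)<2d$ and that some minimum $(s,t)$-cut $S$ is friendly. Then \textsf{StarCuts}$(G,d)$ outputs a minimum $(s,t)$-cut of $G$ with probability at least $\gamma$, where $\gamma>0$ is an absolute constant.
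\end{lemma}
\begin{proof}
For a heavy vertex $v$, let $a_v$ and $b_v$ count its neighboring centers on its own side of $S$ and on the other side, respectively. Sums and products below run over heavy vertices.

Each heavy vertex has at least $d/2$ distinct neighbors on its own side. If $q=1$, then $a_v\ge qd/2$ always. Otherwise the Chernoff bound gives $\Pr[a_v<qd/4]\le e^{-qd/16}\le n^{-6}$. Moreover, $\mathbb{E}[\sum_v b_v]\le 2q\cdot\out(S)<4qd$. By Markov's inequality and a union bound, with probability at least $1/2-n^{-5}\ge1/4$ the set $R$ satisfies
\[
a_v\ge qd/4\ \text{ for all heavy }v,\qquad\text{and}\qquad\sum_v b_v\le 8qd.
\]
Fix such an $R$. The picks are independent, so the probability that every heavy vertex picks a center on its own side is
\[
\prod_v\frac{1}{1+b_v/a_v}\ \ge\ \exp\Big(-\sum_v\frac{b_v}{a_v}\Big)\ \ge\ e^{-32}.
\]

Suppose this happens. The vertices $s$ and $t$ are heavy because $\lambda(s,t)\ge d$. Extend $S$ to $H^*$ by putting each $c^*$ on the side of $c$. The extended cut separates no tied pair, so its value is $\out_H(S)\le\lambda(s,t)$, and it separates $c(s)^*$ from $c(t)^*$. Hence step~4 lists a cut $X$ between these two terminals with $\out_{H^*}(X)\le\lambda(s,t)<2d$. As $X$ separates no tied pair, $s$ is on the side of $c(s)^*$ and $t$ is on the side of $c(t)^*$. By~\eqref{value}, $X\cap V$ is a minimum $(s,t)$-cut of $G$. So we may take $\gamma=e^{-32}/4$, a constant that we have not tried to optimize.
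\end{proof}

Call $\cL$ \emph{complete} if it contains a minimum $(s,t)$-cut whenever $\lambda(s,t)<2d$ and $s,t$ share a node at the start of the phase.

\begin{lemma}\label{complete}
If~\eqref{inv} holds, then $\cL$ is complete with high probability.
\end{lemma}
\begin{proof}
Take such a pair in a node $N$, and fix a minimum $(s,t)$-cut $S\ni s$. If $S\cap N=\{s\}$, then $I_s$ is an $(s,t)$-cut of value at most $\out(S)$, so it is a minimum one and belongs to $\cL$. If $N\setminus S=\{t\}$, the same holds for $I_t$. Otherwise $S$ is friendly by Lemma~\ref{friendly}. By Lemma~\ref{star}, the probability that $\lceil K\gamma^{-1}\ln n\rceil$ runs all fail for this pair is at most $n^{-K}$. Choose a large constant $K$ and take a union bound over the pairs.
\end{proof}

\begin{lemma}\label{refine}
If $\gh$ is valid at the start of phase $d$ and $\cL$ is complete, then every split of the phase records the correct weight and keeps $\gh$ valid. At the end of the phase all nodes are $2d$-connected.
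\end{lemma}
\begin{proof}
Once a cut has been processed, it never divides a node again. Together with completeness, this gives the last claim.

Consider a split of $N$ by $S$ in a valid tree. Each old edge keeps its cut, and its end nodes can only shrink, so it still satisfies the validity condition. For the new edge, take any $a\in N\cap S$ and $b\in N\setminus S$. If $\lambda(a,b)<\out(S)$, then a minimum $(a,b)$-cut is in $\cL$ and was processed before $S$, so $a$ and $b$ could not share the node $N$. Therefore
\[
\out(S)\le\lambda(a,b)\le\out(S^N)\le\out(S),
\]
where the last step is Lemma~\ref{uncross}. The new edge thus has weight $\out(S^N)=\out(S)=\lambda(a,b)$.
\end{proof}

By Lemmas~\ref{complete} and~\ref{refine}, with high probability~\eqref{inv} holds in all $O(\log n)$ phases, and the last phase, in which $2d\ge n$, leaves a valid tree with $n$-connected nodes. These nodes are singletons, since $\lambda(s,t)<n$ for all pairs. By Lemma~\ref{final}, the output is a cut-equivalent tree.

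\subsection{Running time analysis}

\begin{lemma}\label{time}
With high probability, phase $d$ takes $\tO(n^2)$ time apart from the following max-flow instances, all in unweighted undirected multigraphs:
\begin{enumerate}
\item[(a)] instances with $\tO(n^2)$ edges and $\tO(n)$ vertices in total;
\item[(b)] $\tO(n/d)$ instances, each with $O(nd)$ edges, at most $2n$ vertices, and flow value at most $2d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The isolating cuts take $\tO(n^2)$ time and give the instances~(a), by Lemma~\ref{isolate}.

In a run of \textsf{StarCuts}, the Chernoff bound gives $|R|=O((n/d)\log n)$ with high probability. The graph $H^*$ has at most $2n$ vertices. It consists of at most $2dn$ edges of $H$ and at most $2n$ ties, so it has $O(nd)$ edges, and it is built in $O(n^2)$ time. Each terminal has degree $2d$. By Lemma~\ref{terminals}, the run solves fewer than $|R|$ instances of the form~(b) and takes $O(|R|\cdot nd)=\tO(n^2)$ further time. There are $O(\log n)$ runs.

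Finally, $\cL$ has $O(n\log n)$ cuts. Finding the nodes that a cut divides takes $O(n)$ time. So does each split, and there are fewer than $n$ splits.
\end{proof}

The instances (a) and (b) have total size $\tO(n^2)$, and there are $O(\log n)$ phases. This proves part~(1) of Theorem~\ref{main}.

\section{The unconditional bound}\label{uncond}

The algorithm is unchanged. We only specify how the flows are computed.

\begin{lemma}[\cite{BLL21,KL15}]\label{flows}
In an unweighted undirected multigraph with $m_0$ edges and $n_0$ vertices, a max-flow can be found by a randomized algorithm in $\tO(m_0+n_0^{1.5})$ time~\cite{BLL21}. It can also be found by a randomized algorithm in $\tO(m_0+n_0F)$ time, where $F$ is the max-flow value~\cite{KL15}.
\end{lemma}

A search of the residual graph checks in linear time that a flow is maximum, and yields a minimum cut. So $O(\log n)$ attempts make any randomized flow call succeed with high probability in terms of $n$, however small the instance is.

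We solve the instances~(a) of Lemma~\ref{time} with the first algorithm. If the $i$-th instance has $m_i$ edges and $n_i$ vertices, their total cost is
\[
\tO\Big(\sum_i m_i+\Big(\sum_i n_i\Big)^{1.5}\Big)=\tO(n^2).
\]
We solve the instances~(b) with the second algorithm. Each costs $\tO(nd)$, so together they cost $\tO(n/d)\cdot\tO(nd)=\tO(n^2)$. Summing over the $O(\log n)$ phases proves part~(2) of Theorem~\ref{main}. \qed

\end{document}
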